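\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\newcommand{\til}{\widetilde{\theta}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof of the Expansion Formula\\ for Decorated Super-Teichm\"uller Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musiker, Ovenhouse and Zhang expressed the super $\lambda$-length of a diagonal in a triangulated polygon as a sum over super $T$-paths. We prove their formula by showing that its two sides obey the same recurrence. On one side the recurrence comes from flipping the diagonals in order, and on the other from sorting the paths by their first two steps. The argument treats all triangulations at once and uses only the super Ptolemy relations.

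\medskip
\noindent\emph{Key words:} cluster algebras; super $T$-paths; decorated super-Teichm\"uller spaces

\noindent\emph{2020 Mathematics Subject Classification:} 13F60; 17A70; 30F60
\end{abstract}

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} have a concrete model in hyperbolic geometry. For a surface with marked points, cluster variables can be realized as Penner's $\lambda$-lengths \cite{Pen}, and a mutation is then an instance of Ptolemy's relation \cite{FG,FST,GSV}. In this setting Laurent expansions can be written down term by term. Schiffler \cite{Sch} did so for polygons by means of $T$-paths, and Musiker, Schiffler and Williams \cite{MSW} treated general surfaces using perfect matchings of snake graphs.

Penner and Zeitlin \cite{PZ} extended the geometry to the super setting, where every triangle carries an odd coordinate and Ptolemy's relation acquires a nilpotent term. Musiker, Ovenhouse and Zhang then found the super version of Schiffler's formula \cite[Theorem~5.9]{MOZ21}. Their proof has three stages. One induction handles fans, and a second handles zig-zags. A general triangulation is then flipped to a zig-zag, and the first expansion is substituted into the second.

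The same authors later developed two other approaches. In \cite{MOZ22} they prove a double dimer formula by induction, using a series of recurrences for double dimer covers, and relate it to super $T$-paths by a bijection. In \cite{MOZ23} they identify super $\lambda$-lengths with entries of $\mathrm{OSp}(1|2)$ holonomy matrices, which they interpret through double dimers. The double dimer formula also underlies the super Caldero--Chapoton map of \cite{CFGS}.

Here we prove the super $T$-path formula (Theorem~\ref{thm:main}) by one induction, with no intermediate model. The whole proof is Section~\ref{sec:proof}. The closest earlier argument is the zig-zag case \cite[Theorem~6.5]{MOZ21}. We take from it the order of the flips, the odd quantity that is carried along with the $\lambda$-lengths, and the cancellation of a backtrack, a device familiar from ordinary $T$-paths. The additive form of the Ptolemy relations comes from \cite[Section~1]{MOZ23}.

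Two observations make the other stages unnecessary. First, once each triangle is given its own center, the default orientation becomes a local rule which these flips do not disturb, so fans and zig-zags need not be distinguished. Second, if the auxiliary graph is kept fixed while the starting point of the path varies, then the paths satisfy the resulting recurrence directly, signs included.

\section{Decorated super-Teichm\"uller theory}\label{sec:super}

We work in a Grassmann algebra whose coefficients are smooth functions of the initial $\lambda$-lengths, the latter being positive real variables. An even element is \emph{positive} if its body is positive. It then has an inverse and a unique positive square root.

A \emph{seed} on a convex polygon is a triangulation with an orientation of each diagonal, a positive element $\lambda_{ij}=\lambda_{ji}$ (the \emph{$\lambda$-length}) on each edge, and an odd element $\boxed{ijk}$ (the \emph{$\mu$-invariant}) on each triangle. Orientations of boundary edges enter none of the formulas, and we omit them.

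Let $p,u,q,w$ be the vertices of a quadrilateral of the triangulation in counterclockwise order, with diagonal $p\to q$ (Figure~\ref{fig:flip}). Let $\alpha=\boxed{pqu}$ and $\beta=\boxed{pqw}$ be the $\mu$-invariants on the right and left of the arrow, and put $A=\lambda_{pw}\lambda_{qu}$ and $B=\lambda_{pu}\lambda_{qw}$. The \emph{flip} replaces $p\to q$ by $u\to w$, reverses the side $(q,w)$, and assigns new labels by the \emph{super Ptolemy relations} of \cite{PZ}, in the conventions of \cite[Section~4]{MOZ21}:
\begin{gather}
\lambda_{pq}\lambda_{uw}=A+B+\sqrt{AB}\,\alpha\beta,\label{eq:even}\\
\boxed{puw}=\frac{\sqrt A\,\alpha+\sqrt B\,\beta}{\sqrt{A+B}},\qquad
\boxed{quw}=\frac{\sqrt B\,\alpha-\sqrt A\,\beta}{\sqrt{A+B}}.\label{eq:odd}
\end{gather}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=latex]
\draw (-1,0) node[left]{$p$} -- (0,-1) node[below]{$u$} -- (1,0) node[right]{$q$} -- (0,1) node[above]{$w$} -- cycle;
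\draw[->,thick] (-1,0)--(0.15,0); \draw[thick] (0,0)--(1,0);
\node at (0,-0.45){$\alpha$}; \node at (0,0.45){$\beta$};
\draw[->] (1.8,0)--(2.7,0);
\begin{scope}[xshift=4.5cm]
\draw (-1,0) node[left]{$p$} -- (0,-1) node[below]{$u$} -- (1,0) node[right]{$q$} -- (0,1) node[above]{$w$} -- cycle;
\draw[->,thick] (0,-1)--(0,0.15); \draw[thick] (0,0)--(0,1);
\end{scope}
\end{tikzpicture}
\caption{A flip. Of the four sides, only $(q,w)$ changes orientation.}\label{fig:flip}
\end{figure}

The product $\alpha\beta$ squares to zero and annihilates both numerators in \eqref{eq:odd}. By \eqref{eq:even}, we may therefore replace the denominators by $\sqrt{\lambda_{pq}\lambda_{uw}}$. For the angle at $i$ of a triangle $ijk$, set
\[
h^i_{jk}=\frac{\lambda_{jk}}{\lambda_{ij}\lambda_{ik}},\qquad \nu^i_{jk}=\sqrt{h^i_{jk}}\;\boxed{ijk}\,.
\]
After dividing by the appropriate monomials, the three relations read
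\begin{equation}\label{eq:add}
h^p_{uw}=h^p_{uq}+h^p_{qw}+\nu^p_{uq}\nu^p_{qw},\qquad
\nu^p_{uw}=\nu^p_{uq}+\nu^p_{qw},\qquad
\nu^q_{uw}=\nu^q_{up}-\nu^q_{pw}.
\end{equation}

A \emph{switch} at a triangle negates its $\mu$-invariant and reverses its sides. Seeds that differ by switches are \emph{equivalent}. Switching all the triangles on one side of a diagonal reverses that diagonal and no other.

\begin{Remark}
The $\lambda$-length of an arbitrary arc is found by flipping until the arc appears. The notation $\lambda_{ab}$ presupposes that the result does not depend on the flips or switches used. This is part of the theory in \cite{PZ} for punctured surfaces, and it is checked for polygons in \cite[Appendix~A]{MOZ21}. To keep this paper self-contained, we give a separate proof in Appendix~\ref{app}.
\end{Remark}

\section{Super $T$-paths}

Fix a seed with triangulation $T$ and a diagonal $(a,b)\notin T$, directed from $a$ to $b$. Triangles not crossed by $(a,b)$ are not needed to compute $\lambda_{ab}$, so we discard them. The remaining triangles are $\Delta_1,\dots,\Delta_{n+1}$, in order from $a$ to $b$, with $\mu$-invariants $\theta_1,\dots,\theta_{n+1}$. Let $d_k$ be the diagonal between $\Delta_k$ and $\Delta_{k+1}$.

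\subsection{Triangles and their centers}

For $2\le k\le n$, the \emph{center} $p_k$ of $\Delta_k$ is the common endpoint of $d_{k-1}$ and $d_k$. For $p_1$ choose either endpoint of $d_1$, and for $p_{n+1}$ either endpoint of $d_n$. Put $d_0=(a,p_1)$ and $d_{n+1}=(p_{n+1},b)$. The other two vertices of $\Delta_k$ are named by
\[
d_{k-1}=(p_k,r_k),\qquad d_k=(p_k,q_k)\qquad(1\le k\le n+1).
\]
In particular $r_1=a$ and $q_{n+1}=b$. A maximal run of triangles with the same center is a \emph{fan}. The standard convention of \cite{MOZ21} is $p_1=p_2$ and $p_{n+1}=p_n$, but everything below holds for any choice.

\subsection{The auxiliary graph and its paths}

The \emph{auxiliary graph} $\Gamma$ consists of the vertices and edges of $T$, a new vertex $\Delta_k$ for each triangle, and the edges
\[
\sigma_k=(p_k,\Delta_k),\qquad \tau_{kj}=(\Delta_k,\Delta_j)\quad(k<j).
\]
The following edges are called \emph{crossing}, and are ordered as they are met along $(a,b)$:
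\[
\sigma_1\prec d_1\prec\sigma_2\prec d_2\prec\dots\prec d_n\prec\sigma_{n+1}.
\]

\begin{Definition}[super $T$-paths]\label{def:path}
A walk $t=(t_1,t_2,\dots)$ along edges of $\Gamma$, from a vertex of the polygon to $b$, is \emph{admissible} if
\begin{enumerate}\itemsep=0pt
\item[(1)] it has odd length and repeats no edge,
\item[(2)] its even steps are crossing edges, and none of its odd steps is a $\sigma$-edge,
\item[(3)] its crossing edges occur in increasing order.
\end{enumerate}
The set $\T_{a,b}$ of \emph{super $T$-paths} consists of the admissible walks that start at $a$.
\end{Definition}

These conditions restate axioms (T1)--(T7) of \cite[Definition~5.2]{MOZ21}. They force the $\sigma$- and $\tau$-edges to occur in blocks $(\sigma_k,\tau_{kj},\sigma_j)$ with $k<j$. Such a block leads from $p_k$ to $p_j$ and is called a \emph{super step}.

\subsection{Default orientation and positive order}

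\begin{Definition}[default orientation]
Orient $d_k$ from $p_k$ to $q_k$ for $1\le k\le n$. Set $\varepsilon_k=1$ if $\Delta_k$ lies to the right of this arrow, and $\varepsilon_k=-1$ otherwise. Equivalently, $\varepsilon_k=1$ when $p_k$ lies to the left of $a\to b$.
\end{Definition}

\begin{Definition}[positive order]
List the $\theta_k$ whose centers lie to the left of $a\to b$ by increasing $k$, followed by the others by decreasing $k$. Thus $\theta_k$ precedes all $\theta_j$ with $j>k$ if $\varepsilon_k=1$, and follows all of them if $\varepsilon_k=-1$.
\end{Definition}

In terms of fans, a diagonal inside a fan points away from the center, and a diagonal between two fans points from the earlier center to the later one. The centers of the fans alternate between the two sides of $(a,b)$, and each fan is listed counterclockwise about its center. These are therefore the orientation and the order of \cite[Section~5.4]{MOZ21}.

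\subsection{Expansion formula}

\begin{Definition}[weight]
In an admissible walk, an edge $(i,j)$ of $T$ has weight $\lambda_{ij}$ at an odd step and $\lambda_{ij}^{-1}$ at an even step. A $\tau$-edge has weight $1$, and $\sigma_k$ has weight
\[
\til_k=\nu^{p_k}_{q_kr_k}=\sqrt{\frac{\lambda_{q_kr_k}}{\lambda_{p_kq_k}\lambda_{p_kr_k}}}\;\theta_k.
\]
The weight $\wt(t)$ of the walk is the product of the weights of its steps, with the odd factors written in the positive order.
\end{Definition}

\begin{Theorem}[{\cite[Theorem~5.9]{MOZ21}}]\label{thm:main}
If $T$ carries the default orientation, then
\[
\lambda_{ab}=\sum_{t\in\T_{a,b}}\wt(t).
\]
\end{Theorem}

Other orientations are reduced to this one as in \cite[Corollary~5.10]{MOZ21}.

\begin{Corollary}
For an arbitrary orientation, $\lambda_{ab}=\sum_{t\in\T_{a,b}}(-1)^{\inv(t)}\wt(t)$. Here $\inv(t)$ counts the diagonals that are oriented against the default and are crossed by a $\tau$-edge of $t$.
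\end{Corollary}

\begin{proof}
Switching $\Delta_1,\dots,\Delta_i$ reverses $d_i$ and no other diagonal. It negates $\theta_k\theta_j$, for $k<j$, exactly when $k\le i<j$, that is, when $\tau_{kj}$ crosses $d_i$. Do this for each $d_i$ oriented against the default, and apply the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first find a recurrence for the $\lambda$-lengths of the arcs ending at $b$. We then show that the generating functions of admissible walks obey it as well. When $k$ is fixed, we write $p,q,r$ for $p_k,q_k,r_k$, as in Figure~\ref{fig:step}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=latex]
\draw (-1.6,0) node[left]{$q$} -- (0,1.5) node[above]{$r$} -- (1.6,0) node[right]{$p$};
\draw[->,thick] (1.6,0)--(-0.15,0); \draw[thick] (0,0)--(-1.6,0);
\draw[dashed] (-1.6,0)--(0,-1.5) node[below]{$b$}--(1.6,0);
\fill (0,0.65) circle (0.04) node[left]{$\Delta_k$};
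\draw (0,0.65)--(1.6,0);
\node at (0.45,0.7){$\sigma_k$};
\node at (1.3,0.95){$d_{k-1}$};
\node at (0,-0.3){$d_k$};
\end{tikzpicture}
\caption{The $k$-th step, drawn for $\varepsilon_k=1$.}\label{fig:step}
\end{figure}

\subsection{A recurrence for $\lambda$-lengths}

\begin{Proposition}\label{prop:lambda}
For $1\le k\le n$,
\[
\lambda_{rb}=\frac{\lambda_{rp}}{\lambda_{pq}}\,\lambda_{qb}+\frac{\lambda_{rq}}{\lambda_{pq}}\,\lambda_{pb}
+\varepsilon_k\lambda_{rp}\sum_{j>k}\til_k\til_j\,\lambda_{p_jb}.
\]
\end{Proposition}

\begin{proof}
Flip $d_n,d_{n-1},\dots,d_1$ in this order. When its turn comes, $d_k$ separates $\Delta_k$ from the triangle $pqb$. Its flip creates the triangle $prb$, which has $d_{k-1}$ as a side. The flip reverses only a side containing the head $q$ of $d_k$, and $d_{k-1}=(p,r)$ is not such a side. Hence every $d_k$ still has its default orientation when it is flipped.

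Attach to the triangle spanned by $d_k$ and $b$ the odd element
\[
\nabla_k=\lambda_{pb}\,\nu^p_{qb}=\sqrt{\frac{\lambda_{pb}\lambda_{qb}}{\lambda_{pq}}}\;\boxed{pqb}\qquad(0\le k\le n),
\]
where $(p,q)=d_k$. This expression is symmetric in the two endpoints of $d_k$. In particular $\nabla_{k-1}=\lambda_{pb}\,\nu^p_{rb}$ for $k\ge1$, and $\nabla_n=\til_{n+1}\lambda_{p_{n+1}b}$.

In the flip of $d_k$ we have $(u,w)=(r,b)$ if $\varepsilon_k=1$, and $(u,w)=(b,r)$ otherwise. Multiply the first relation in \eqref{eq:add} by $\lambda_{rp}\lambda_{pb}$ and the second by $\lambda_{pb}$. In both cases this gives
\[
\lambda_{rb}=\frac{\lambda_{rp}\lambda_{qb}+\lambda_{rq}\lambda_{pb}}{\lambda_{pq}}+\varepsilon_k\lambda_{rp}\,\til_k\nabla_k,
\qquad
\nabla_{k-1}=\nabla_k+\til_k\lambda_{pb}.
\]
The second equation telescopes to
\begin{equation}\label{eq:nabla}
\nabla_k=\sum_{j>k}\til_j\,\lambda_{p_jb},
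\end{equation}
which we substitute into the first.
\end{proof}

\subsection{The same recurrence for super $T$-paths}

Let $\Gamma_0=\Gamma$, and obtain $\Gamma_k$ from $\Gamma_{k-1}$ by deleting the vertices $r_k$ and $\Delta_k$. Thus $\Gamma_k$ is the induced subgraph consisting of $d_k$ and everything beyond it. For $k\ge1$ its crossing edges are those $\succ\sigma_k$. For an endpoint $v\ne b$ of $d_k$, let $\T_k(v)$ be the set of admissible walks in $\Gamma_k$ that start at $v$, and put
\[
W_k(v)=\sum_{t\in\T_k(v)}\wt(t).
\]
Note that $\T_0(a)=\T_{a,b}$. We will use two facts.

\begin{enumerate}
\item[(F1)] \emph{If a final segment of an admissible walk starts in $\Gamma_k$ and all its crossing edges are $\succ\sigma_k$, then it lies in $\Gamma_k$.} Indeed, each of its intermediate vertices is on an even step, hence on one of these crossing edges.

\item[(F2)] \emph{For $1\le k\le n$, a walk in $\T_k(v)$ can use $d_k$ only as its first step.} Indeed, if $t_2=d_k$, then $t_1$ joins the two endpoints of $d_k$, so $t_1=t_2$, which is forbidden. No later step is $d_k$, because $t_2$ is crossing and $d_k$ is the least crossing edge of $\Gamma_k$.
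\end{enumerate}

\begin{Proposition}\label{prop:paths}
For $1\le k\le n$, we have $W_{k-1}(p)=W_k(p)$ and
\[
W_{k-1}(r)=\frac{\lambda_{rp}}{\lambda_{pq}}\,W_k(q)+\frac{\lambda_{rq}}{\lambda_{pq}}\,W_k(p)
+\varepsilon_k\lambda_{rp}\sum_{j>k}\til_k\til_j\,W_j(p_j).
\]
\end{Proposition}

\begin{proof}
Let $t$ belong to $\T_{k-1}(p)$ or $\T_{k-1}(r)$. If $t$ has a second step, then $t_2\succeq\sigma_k$, by (F2) when $k>1$ and trivially when $k=1$. So by (F1), either $t_2=\sigma_k$, or $t$ stays in $\Gamma_k$ from the end of its first step onward.

If $t$ starts at $p$, its first step leads away from $p$, so $t_2\ne\sigma_k$ and all of $t$ lies in $\Gamma_k$. Hence $\T_{k-1}(p)=\T_k(p)$.

Now let $t$ start at $r$, whose only neighbors in $\Gamma_{k-1}$ are $p$ and $q$.

\emph{Walks with $t_2\ne\sigma_k$.} Let $(y,z)$ be $(p,q)$ or $(q,p)$. Given $t'\in\T_k(z)$, walk from $r$ to $y$, then along $d_k$ to $z$, and then follow $t'$. If $t'$ begins with $d_k$, cancel the two consecutive copies of $d_k$. By (F2) the result is admissible, and its weight is $(\lambda_{ry}/\lambda_{pq})\wt(t')$ whether or not a cancellation occurred. Every $t$ with $t_1=(r,y)$ and $t_2\neq\sigma_k$ arises exactly once. To recover $t'$, delete the first two steps if $t_2=d_k$. Otherwise $t_2\succ d_k$, so $t$ avoids $d_k$, and we replace $t_1$ by $d_k$. The two choices of $(y,z)$ give the first two terms of the formula.

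\emph{Walks with $t_2=\sigma_k$.} By (F1) these are exactly the walks
\[
t=\bigl((r,p),\,\sigma_k,\,\tau_{kj},\,\sigma_j,\,t'\bigr),\qquad j>k,\quad t'\in\T_j(p_j).
\]
The weight of $t'$ has an even number of odd factors, all of index greater than $j$. In the positive order $\til_j$ stands at one end of these factors, and it commutes with their product. Then $\til_k$ stands at the left or right end of the odd product $\til_j\wt(t')$, according as $\varepsilon_k=1$ or $-1$. Therefore $\wt(t)=\varepsilon_k\lambda_{rp}\til_k\til_j\wt(t')$, which gives the third term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by descending induction on $k$ that $W_k(v)=\lambda_{vb}$ for each endpoint $v\neq b$ of $d_k$. The graph $\Gamma_{n+1}$ is a single edge. In $\Gamma_n$, by (F2), a second step could only be $\sigma_{n+1}$, which begins no super step. So for $k=n+1$ and $k=n$, the set $\T_k(v)$ consists of the edge $(v,b)$ alone.

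If $1\le k\le n$ and the claim holds for all indices at least $k$, then Propositions~\ref{prop:lambda} and~\ref{prop:paths} give it for both endpoints $p_k$ and $r_k$ of $d_{k-1}$. The theorem is the case $k=0$, $v=a$.
\end{proof}

\begin{Example}
Label a hexagon $1,\dots,6$ counterclockwise, and take $(a,b)=(1,4)$ with diagonals $(2,6)$, $(3,6)$, $(3,5)$. The centers are $6,6,3,3$, and $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,-1)$. The recurrence gives
\begin{align*}
\lambda_{46}&=\frac{\lambda_{36}\lambda_{45}+\lambda_{56}\lambda_{34}}{\lambda_{35}}-\lambda_{36}\,\til_3\til_4\,\lambda_{34},\\
\lambda_{24}&=\frac{\lambda_{26}\lambda_{34}+\lambda_{23}\lambda_{46}}{\lambda_{36}}+\lambda_{26}\,\til_2\bigl(\til_3+\til_4\bigr)\lambda_{34},\\
\lambda_{14}&=\frac{\lambda_{16}\lambda_{24}+\lambda_{12}\lambda_{46}}{\lambda_{26}}+\lambda_{16}\,\til_1\Bigl(\til_2\lambda_{46}+\bigl(\til_3+\til_4\bigr)\lambda_{34}\Bigr).
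\end{align*}
These expand into $3$, $6$ and $14$ terms. The last expansion agrees with the one in \cite[Section~5.5]{MOZ21} after negating $\theta_4$, since $(3,5)$ has the opposite orientation there.
\end{Example}

\section{Conclusions}

The proof also expands the $\mu$-invariants met along the way. By \eqref{eq:nabla}, after flipping $d_n,\dots,d_{k+1}$ we have
\[
\sqrt{\frac{\lambda_{p_kb}\lambda_{q_kb}}{\lambda_{p_kq_k}}}\;\boxed{p_kq_kb}=\sum_{j>k}\ \sum_{t\in\T_j(p_j)}\til_j\wt(t)
\]
for every triangulation with the default orientation. For a zig-zag this is \cite[Theorem~6.5(a)]{MOZ21}. For a fan, the factor $\lambda_{p_jb}$ in \eqref{eq:nabla} is constant, and dividing by it leaves the sum of $\sigma$-weights found in \cite[Theorem~6.4(a)]{MOZ21}. Double dimer formulas for certain $\mu$-invariants are given in \cite{MOZ22}.

\appendix
\section{Independence of the flip sequence}\label{app}

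This appendix shows that $\lambda_{ab}$ is well defined, and plays no other role in the proof. Instead of verifying the pentagon relation, we exhibit one solution of all the Ptolemy relations at once. It is built from the classical superdistance and odd three-point invariant of the super projective line; see \cite{Man,MD}.

\begin{Proposition}
All seeds obtained from a given seed by flips and switches, and containing a given arc, assign the same $\lambda$-length to that arc.
\end{Proposition}

\begin{proof}
\emph{Step 1: flips are involutions on equivalence classes.} We use the notation of Section~\ref{sec:super}. A switch outside the quadrilateral commutes with the flip. A switch at $pqw$ or $pqu$ reverses the diagonal. It thus exchanges $p\leftrightarrow q$ and $u\leftrightarrow w$, fixes $A$ and $B$, and replaces $(\alpha,\beta)$ by $(-\beta,\alpha)$ or $(\beta,-\alpha)$, respectively. By the flip rule, the flipped seed then changes by a switch at $puw$ or $quw$, respectively. So flips respect equivalence.

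Flipping back replaces $(p,u,q,w)$ by $(u,q,w,p)$ in the flip rule, which interchanges $A$ and $B$. With $\alpha'=\boxed{quw}$ and $\beta'=\boxed{puw}$, equation \eqref{eq:odd} gives
\[
\alpha'\beta'=\alpha\beta,\qquad \sqrt B\,\alpha'+\sqrt A\,\beta'=\sqrt{A+B}\,\alpha,\qquad \sqrt A\,\alpha'-\sqrt B\,\beta'=-\sqrt{A+B}\,\beta.
\]
Hence the two flips together amount to a switch at $pqw$.

\emph{Step 2: labels for all arcs and triangles.} Number the vertices $0,1,2,\dots$ counterclockwise. By flips and switches, bring the given seed to a seed $S_0$ whose diagonals all point away from $0$. For any even $x_j$ and odd $\xi_j$, the antisymmetric arrays $Z_{jk}=x_k-x_j-\xi_j\xi_k$ and $\eta_{jk}=\xi_k-\xi_j$ satisfy
\begin{equation}\label{eq:Z}
Z_{jl}=Z_{jk}+Z_{kl}+\eta_{jk}\eta_{kl},\qquad \eta_{jl}=\eta_{jk}+\eta_{kl}.
\end{equation}
Choose $x_j,\xi_j$ for $j\ge1$ successively, so that $Z_{j,j+1}$ and $\eta_{j,j+1}$ equal the values of $h^0_{j,j+1}$ and $\nu^0_{j,j+1}$ in $S_0$. Then $Z_{jk}$ is positive for $j<k$. With $s_j=\lambda_{0j}$, define alternating arrays $L$ and $M$ by
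\[
L_{0j}=s_j,\quad L_{jk}=s_js_kZ_{jk},\quad M_{0jk}=s_js_k\eta_{jk},\quad M_{ijk}=s_is_js_k(Z_{ij}\eta_{ik}-Z_{ik}\eta_{ij})
\]
for $i,j,k\ge1$. The last bracket is indeed alternating, as it equals $(x_j-x_i)\eta_{ik}-(x_k-x_i)\eta_{ij}-2\xi_i\xi_j\xi_k$.

For each fixed $i$, the arrays
\[
H^i_{jk}=\frac{L_{jk}}{L_{ij}L_{ik}},\qquad N^i_{jk}=\frac{M_{ijk}}{L_{ij}L_{ik}}\qquad(j,k\ne i)
\]
have the same form as $Z$ and $\eta$, and so satisfy \eqref{eq:Z}. For $i=0$ they are $Z$ and $\eta$. For $i\geq1$ they arise on replacing $(x_j,\xi_j)$ by
\[
\Bigl(\frac{-1}{s_i^2Z_{ij}},\ \frac{\eta_{ij}}{s_iZ_{ij}}\Bigr)\quad\text{for }j\neq0,i,\qquad\text{and by }(0,0)\text{ for }j=0.
\]
For $N^i$ this is immediate, and for $H^i$ it follows from $Z_{jk}=Z_{ik}-Z_{ij}-\eta_{ij}\eta_{ik}$.

For $i<j<k$, set $\lambda_{ij}=L_{ij}$ and $\boxed{ijk}=M_{ijk}/\sqrt{L_{ij}L_{jk}L_{ik}}$. These labels extend those of $S_0$. They give $h^i_{jk}=H^i_{jk}$ when $i<j<k$, and $\nu^i_{jk}=N^i_{jk}$ whenever $j<k$. Therefore, for $i<j<k<l$,
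\begin{equation}\label{eq:all}
h^i_{jl}=h^i_{jk}+h^i_{kl}+\nu^i_{jk}\nu^i_{kl},\qquad \nu^i_{jl}=\nu^i_{jk}+\nu^i_{kl},\qquad \nu^k_{jl}=\nu^k_{il}-\nu^k_{ij}.
\end{equation}

\emph{Step 3: flips preserve these labels.} For any triangulation $T'$, let $S(T')$ be the seed with these labels in which, for each triangle $i<j<k$, the sides $(i,j)$ and $(j,k)$ point towards $j$. This rule orients every diagonal exactly once, and $S_0$ is of this form.

Suppose that $T'$ contains the triangles $ijk$ and $ikl$, with $i<j<k<l$, and that flipping $(i,k)$ gives $T''$. In $S(T')$ we have $i\to k$, $i\to j$, $k\to j$ and $l\to k$. Flip with $(p,u,q,w)=(i,j,k,l)$, and then switch at $jkl$. The arrows become $l\to j$, $i\to j$, $j\to k$ and $l\to k$, and all others are unchanged. Comparing \eqref{eq:add} with \eqref{eq:all}, we see that the result is $S(T'')$.

Every flip of triangulations is of this kind or is the reverse of one. By Step 1, every seed obtained from the given seed is thus equivalent to some $S(T')$. In particular, it assigns the $\lambda$-length $L_{ij}$ to each of its arcs $(i,j)$ with $i<j$.
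\end{proof}

\end{document}
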